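# A short proof of accuracy dominance for infinitely many propositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelley proved that every incoherent credence function on a countable set of propositions is accuracy dominated by a coherent one. Her proof rests on Csiszár's theorem on generalized Bregman projections and on the Horn–Tarski extension theorem. We give a self-contained half-page proof that uses only an averaging identity and a diagonal subsequence. The dominating function we construct is itself undominated, which answers a question of Kelley. Her theorems on countable partitions and on uncountable opinion sets follow by short additional arguments.

## 1. The theorem and its background

Let $W$ be a nonempty set of worlds and $\mathcal F=\{E_1,E_2,\dots\}$ a countable family of subsets of $W$. A *credence function* is a map $x:\mathcal F\to[0,1]$, and we write $x_i=x(E_i)$. It is *coherent* if it extends to a finitely additive probability on an algebra containing $\mathcal F$. Each world $w$ gives a coherent credence function $v_w$, defined by $v_w(E)=\mathbf 1_E(w)$.

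Let $\varphi:[0,1]\to\mathbb R$ be strictly convex and continuously differentiable, and put
$$d(s,t)=\varphi(s)-\varphi(t)-\varphi'(t)(s-t).$$
These are exactly the bounded one-dimensional Bregman divergences of [7]. The function $d$ is continuous and nonnegative, and it vanishes exactly when $s=t$. Given weights $a_i>0$, define
$$D(x,y)=\sum_i a_i\,d(x_i,y_i)\in[0,\infty],\qquad I(x,w)=D(v_w,x).$$
Thus $D(x,y)=0$ if and only if $x=y$. The number $I(x,w)$ is the *inaccuracy* of $x$ at $w$. Kelley also assumes $\sup_i a_i<\infty$, which we need only for partitions.

We say that $y$ *weakly dominates* $x$ if $I(y,w)\le I(x,w)$ for all $w$, with strict inequality for some $w$. It *strongly dominates* $x$ if the inequality is strict for all $w$. We call $x$ *undominated* if no credence function weakly dominates it.

**Theorem 1** (Kelley [7, Theorem 3.4]). *Let $c$ be an incoherent credence function.*

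*(a) Some coherent credence function weakly dominates $c$.*

*(b) If $I(c,w)<\infty$ for all $w$, then some coherent credence function strongly dominates $c$.*

### Previous work

For finite $\mathcal F$, the theorem is due to de Finetti [4] for the Brier score $d(s,t)=(s-t)^2$, and to Predd et al. [10] for continuous strictly proper scores. Walsh, in unpublished work reported in [7], treated the countable Brier score with weights $2^{-i}$. Schervish, Seidenfeld and Kadane [11] studied the converse question of when countably many coherent forecasts escape dominance.

Later work on infinite domains includes the dilemma of Kelley and Neth [8] and the dominance theorems of Nielsen [9]. Nielsen's theorems assume continuity and propriety of the total score, whereas the total scores in Theorem 1 may be infinite and discontinuous.

The only proof of Theorem 1 at full strength that I know of is Kelley's. As she notes, the finite theorem easily yields a dominating function, and the difficulty is to obtain a coherent one. Her proof has three stages.

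1. Extend $\varphi$ to the half-line and regard $D$ as a Bregman distance on a measure space.
2. Invoke Csiszár's theorem [3]. It says that minimizing sequences converge loosely in measure to a generalized projection, and that this projection satisfies a Pythagorean inequality.
3. Prove that the generalized projection onto the coherent functions is coherent. This uses partial measures, a combinatorial identity for sums of probabilities, and the Horn–Tarski extension theorem [6].

### What is new

We minimize only over *finite mixtures of the worlds at which $c$ has finite inaccuracy*, and we take the limit of the mixing probabilities themselves. One diagonal subsequence then gives both the existence and the coherence of the limit. This removes stages 1 and 3 and the convergence theory in stage 2. The remaining inequality is proved in one display. The proof uses no measure theory, no separation or minimax theorem, and not even the finite case.

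Minimizing over this smaller set also gives a stronger conclusion. Kelley's dominating function can itself be dominated, and she calls it "an important open question" whether an undominated one always exists [7, §6.2]. Ours is always undominated (Theorem 2).

The averaging identity (2) below is standard. Applying it to a slightly perturbed minimizing sequence is a device from the theory of information projections, due to Topsøe [12] and Csiszár [2, 3]. We use that idea but none of their results.

## 2. Proof of Theorem 1

We need two observations.

**Limits.** If $x^n\to x$ and $y^n\to y$ coordinatewise, then
$$D(x,y)\le\liminf_n D(x^n,y^n).\tag{1}$$
Indeed, each partial sum of $D$ is continuous and is at most $D$.

**Averages.** If $q=\sum_j\lambda_ju^j$ is a finite convex combination of credence functions, with all $\lambda_j>0$, then for every $y$,
$$\sum_j\lambda_jD(u^j,y)=D(q,y)+\sum_j\lambda_jD(u^j,q).\tag{2}$$
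Indeed, $s\mapsto d(s,y_i)-d(s,q_i)$ is affine. Its average over the points $u^j_i$ is therefore its value at $q_i$, namely $d(q_i,y_i)$. This is (2) in one coordinate. All terms of (2) are nonnegative, so we may multiply by $a_i$ and sum over $i$, whether or not the sums converge.

**Proof of Theorem 1.** If $I(c,w)=\infty$ for all $w$, then any $v_w$ weakly dominates $c$, because $I(v_w,w)=0$. Otherwise, let
$$V=\{v_w: I(c,w)<\infty\},$$
let $C$ be the set of finite convex combinations of members of $V$, and put
$$m=\inf_{x\in C}D(x,c)<\infty.$$
Choose $x^n\in C$ with $D(x^n,c)\le m+n^{-2}$. This bound survives passing to a subsequence and renumbering.

*Step 1: a coherent limit.* Each $x^n$ is the restriction to $\mathcal F$ of a finitely supported probability $P_n$ on $W$. The algebra generated by $\mathcal F$ is countable. After passing to a diagonal subsequence, we may therefore assume that $P_n(A)$ converges for every $A$ in this algebra. The limit is a finitely additive probability, so $p=\lim_n x^n$ is coherent. By (1), $D(p,c)\le m$. Since $c$ is incoherent, $p\ne c$, and hence $m>0$.

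*Step 2: the limit dominates.* Fix $v\in V$ and put $q^n=(nx^n+v)/(n+1)$. Then $q^n\in C$ and $q^n\to p$. Apply (2) to this combination with $y=c$, multiply by $n+1$, and drop the term $nD(x^n,q^n)\ge0$. This gives the middle inequality in
$$
\begin{aligned}
nm+\tfrac1n+D(v,c)&\ \ge\ nD(x^n,c)+D(v,c)\\
&\ \ge\ (n+1)D(q^n,c)+D(v,q^n)\\
&\ \ge\ (n+1)m+D(v,q^n).
\end{aligned}
$$
Cancel $nm$ and let $n\to\infty$. By (1), $D(v,c)\ge m+D(v,p)$. Hence
$$I(p,w)+m\le I(c,w)\qquad\text{for all }w\in W,\tag{3}$$
the inequality being trivial when $I(c,w)=\infty$. Since $m>0$, we have $I(p,w)<I(c,w)$ at every world where $I(c,w)$ is finite. This proves (a) and (b). ∎

This is the whole proof, and it includes the refinement stated in [7, Remark 3.5]. The remaining sections give further consequences of the construction.

## 3. The dominating function is undominated

Incoherence was used only to show that $m>0$. So for *any* $c$ with finite inaccuracy at some world, the construction gives a number $m=m(c)\ge0$ and a coherent $p$ that satisfy (3) and $D(p,c)\le m$.

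**Theorem 2.** *Let $c$ have finite inaccuracy at some world, and let $m$ and $p$ be as above.*

*(a) Let $y$ be a credence function and $\delta\ge0$. If $I(y,w)+\delta\le I(c,w)$ for all $w$, then $D(p,y)+\delta\le m$. Thus $m$ is the largest uniform improvement on $c$, and only $p$ achieves it.*

*(b) The function $p$ is undominated.*

*(c) The function $c$ is undominated if and only if $m(c)=0$.*

*Moreover, in both parts of Theorem 1 the dominating coherent function can always be chosen undominated.*

**Proof.** (a) Fix $n$ and write $x^n=\sum_j\lambda_jv^j$, with $v^j\in V$ and $\lambda_j>0$. Put $H=\sum_j\lambda_jD(v^j,x^n)$. Average the inequalities $D(v^j,y)+\delta\le D(v^j,c)$ and apply (2) to both sides:
$$D(x^n,y)+H+\delta\le D(x^n,c)+H.$$
The right side equals $\sum_j\lambda_jD(v^j,c)$, which is finite by the definition of $V$. So we may cancel $H$. Now let $n\to\infty$ and use (1).

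(b) Suppose $I(y,w)\le I(p,w)$ for all $w$. By (3), part (a) applies with $\delta=m$, so $y=p$.

(c) If $m>0$, then $p$ weakly dominates $c$ by (3). If $m=0$, then $D(p,c)=0$, so $c=p$ and (b) applies.

For the last assertion, it remains to consider a $c$ that is infinitely inaccurate everywhere. There the dominating function is $v_w$. It is undominated because it is the only credence function with inaccuracy $0$ at $w$. ∎

This averaging argument is in the spirit of Blyth's method for proving admissibility [1].

**Example.** Projecting onto all coherent functions, as in [7], does not give Theorem 2(b). Let $W=\{0,1,2,\dots\}$, and let $\mathcal F$ consist of $W$, $\{0\}$, and the sets $\{1,\dots,k\}$ for $k\ge1$. Use the Brier score with unit weights, and take $c\equiv0$.

Let $z$ assign $1$ to $W$ and $0$ to the other propositions. It is coherent, as it extends to the probability that is $0$ on finite sets and $1$ on cofinite sets. Every coherent function assigns $1$ to $W$, so $z$ is the unique coherent minimizer of $D(\cdot,c)$. But $I(z,0)=1$, and $I(z,w)=\infty$ for $w\ge1$. So $v_0$ weakly dominates $z$. Our construction has $V=\{v_0\}$ and returns $p=v_0$.

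**Remark (unbounded scores).** The proofs of Theorems 1 and 2 use only (1), (2), and the fact that $D\ge0$ vanishes exactly on the diagonal. So $\varphi$ may vary with the proposition.

We may also allow $\varphi'$ to tend to $\pm\infty$ at an endpoint $e$, with $\varphi$ still continuous, as for the logarithmic score. Set $d(e,e)=0$ and $d(s,e)=\infty$ for $s\ne e$. Then $d$ is continuous into $[0,\infty]$ except at such points $(e,e)$, where it takes its minimum. So $d$ is lower semicontinuous and (1) holds. For (2) in coordinate $i$ there are three cases.

- If $q_i$ is an endpoint, then all $u^j_i$ equal $q_i$, and the identity is trivial.
- If $q_i$ is interior and $\varphi'(y_i)$ is infinite, both sides are infinite.
- Otherwise all terms are finite, and the earlier argument applies.

From now on $d$ is again bounded.

## 4. Countable partitions

Coherent credence functions can be dominated in general, as $z$ is in the example. Kelley showed that this cannot happen on a partition, using a compactification of the space of worlds and a stability property. Theorem 2(c) reduces her result to a direct estimate.

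**Corollary 3** (Kelley [7, §4.3.1]). *Let $\mathcal F$ be a countably infinite partition of $W$, and suppose $a=\sup_i a_i<\infty$. Then the following are equivalent: $c$ is coherent; $c$ is not weakly dominated; $c$ is not strongly dominated.*

**Proof.** The functions $v_w$ are exactly the unit vectors. Put $\omega(\varepsilon)=\varphi'(\varepsilon)-\varphi'(0)$. Since $\varphi'$ is increasing, the mean value theorem gives
$$d(s,t)\le\omega(\varepsilon)\,|s-t|\qquad\text{for }s,t\in[0,\varepsilon].$$

Suppose $c$ is coherent. Then $\sum_i c_i\le1$, so $I(c,w)\le2a\,\omega(1)<\infty$ for all $w$. Hence $C$ consists of all finitely supported probability vectors. Let $z^n\in C$ agree with $c$ on the first $n$ cells and spread the remaining mass evenly over the next $n$ cells. With $\varepsilon_n=\max(1/n,\ \sup_{i>n}c_i)$, we have $\varepsilon_n\to0$ and
$$D(z^n,c)\le a\,\omega(\varepsilon_n)\sum_{i>n}(z^n_i+c_i)\le2a\,\omega(\varepsilon_n)\to0.$$
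So $m(c)=0$, and $c$ is not weakly dominated by Theorem 2(c). A function that is not weakly dominated is not strongly dominated.

Suppose finally that $c$ is incoherent. Two unit vectors differ in at most two coordinates, so $I(c,\cdot)$ is either finite everywhere or infinite everywhere. In the first case $c$ is strongly dominated by Theorem 1(b). In the second, any $v_w$ strongly dominates $c$, since $v_w$ has finite inaccuracy everywhere. ∎

## 5. Opinion sets of any cardinality

Now let $\mathcal F\subseteq\mathcal P(W)$ be arbitrary. Let $\mu$ be a measure on a $\sigma$-algebra of subsets of $\mathcal F$ for which every $v_w$ is measurable. Consider measurable credence functions, identified when they agree almost everywhere, and put
$$D(x,y)=\int_{\mathcal F}d\big(x(E),y(E)\big)\,\mu(dE),\qquad I(x,w)=D(v_w,x).$$
Call $x$ *$\mu$-coherent* if it agrees almost everywhere with a coherent credence function.

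**Theorem 4.** *Theorems 1 and 2 hold in this setting, with $\mu$-coherence in place of coherence.*

When $\mu$ is finite, all inaccuracies are finite, so this contains [7, Theorem 5.3]. Here $\mu$ need not even be $\sigma$-finite.

**Proof.** Inequality (1) holds for almost everywhere convergence by Fatou's lemma, and (2) holds by integration. Only the construction of $p$ needs to change. We use the classical midpoint argument, as in [2], and textbook facts from [5].

The function
$$J(s,t)=d\big(s,\tfrac{s+t}2\big)+d\big(t,\tfrac{s+t}2\big)$$
is continuous on $[0,1]^2$ and positive off the diagonal. So there are numbers $1\ge\eta_1\ge\eta_2\ge\dots>0$ such that $J(s,t)\ge\eta_n$ whenever $|s-t|\ge2^{-n}$.

Choose $x^n\in C$ with $D(x^n,c)\le m+\eta_nn^{-2}$. The midpoint of $x^n$ and $x^{n+1}$ lies in $C$, so (2) gives
$$2m+\int J(x^n,x^{n+1})\,d\mu\ \le\ D(x^n,c)+D(x^{n+1},c)\ \le\ 2m+2\eta_nn^{-2}.$$
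Hence $\mu\{|x^n-x^{n+1}|\ge2^{-n}\}\le2n^{-2}$. By the Borel–Cantelli lemma, $x^n$ converges almost everywhere to the measurable function $p=\limsup_n x^n$.

Let $P_n$ be a finitely supported probability extending $x^n$. By Tychonoff's theorem, the sequence $(P_n)$ has a cluster point $P$ in $[0,1]^{\mathcal P(W)}$. The axioms of finitely additive probability are closed conditions, so $P$ satisfies them. Also $P(E)=p(E)$ whenever $x^n(E)$ converges. Thus $p$ is $\mu$-coherent.

By (1), $D(p,c)\le m$, so $m>0$ if $c$ is not $\mu$-coherent. Step 2 and the proof of Theorem 2 now apply unchanged. ∎

## References

1. C. R. Blyth, On minimax statistical decision procedures and their admissibility, *Annals of Mathematical Statistics* 22 (1951).
2. I. Csiszár, $I$-divergence geometry of probability distributions and minimization problems, *Annals of Probability* 3 (1975), 146–158.
3. I. Csiszár, Generalized projections for non-negative functions, *Acta Mathematica Hungarica* 68 (1995).
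4. B. de Finetti, *Theory of Probability*, vol. 1, Wiley, 1974.
5. G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.
6. A. Horn and A. Tarski, Measures in Boolean algebras, *Transactions of the American Mathematical Society* 64 (1948), 467–497.
7. M. Kelley, On accuracy and coherence with infinite opinion sets, *Philosophy of Science* 90 (2023), 92–128; arXiv:2007.14490. Numbering follows the arXiv version.
8. M. Kelley and S. Neth, Accuracy and infinity: a dilemma for subjective Bayesians, *Synthese* (2023).
9. M. Nielsen, Accuracy and probabilism in infinite domains, *Mind* 132 (2023).
10. J. Predd, R. Seiringer, E. H. Lieb, D. Osherson, H. V. Poor and S. Kulkarni, Probabilistic coherence and proper scoring rules, *IEEE Transactions on Information Theory* 55 (2009); arXiv:0710.3183.
11. M. J. Schervish, T. Seidenfeld and J. B. Kadane, Dominating countably many forecasts, *Annals of Statistics* 42 (2014), 728–756.
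12. F. Topsøe, Information theoretical optimization techniques, *Kybernetika* 15 (1979), 8–27.
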